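\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Wg}{\mathrm{Wg}}
\newcommand{\Moeb}{\mathrm{Moeb}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\rSp}{\mathrm{Sp}}
\newcommand{\Pn}{\mathfrak{P}_n}
\newcommand{\R}{\mathbb{R}}

\title[A Short Proof of the Sharp Weingarten Estimates]{A Short Proof of the Sharp Estimates for Large $N$ Weingarten Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collins and Matsumoto conjectured, and Nissim proved, that the Weingarten function of $\rU(N)$ on $S_n$ is uniformly asymptotic to its large--$N$ leading term when $n=o(N^{2/3})$. We give a one-page proof of Nissim's bound, with the constant $6\sqrt8\times10^6$ lowered to $8$. It is a single induction on the loop equation, guided by the sum of the squares of the cycle lengths, and it uses no path expansion, stochastic process or asymptotic estimate. The argument extends to $\rO(N)$ and $\rSp(N)$. A second short argument gives a logarithmic version of the unitary bound for all $n=o(N)$, which Nissim had left open.
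\end{abstract}
\maketitle

\section{Introduction and Main Results}

\subsection{Introduction}

Joint moments of the entries of a Haar distributed unitary, orthogonal or symplectic matrix are finite sums of values of a Weingarten function \cite{Wei78,Col03,CS06}; see \cite{CMN22} for a survey. In the unitary case this is a class function $\Wg^{\rU}_N$ on $S_n$. If $\sigma\in S_n$ has cycle lengths $\lambda_1,\dots,\lambda_\ell$, put
\[
|\sigma|:=n-\ell,\qquad \Moeb(\sigma):=(-1)^{|\sigma|}\prod_{k=1}^{\ell}\Cat(\lambda_k-1),
\]
where $\Cat(k)=\frac1{k+1}\binom{2k}{k}$. For fixed $n$, the ratio
\begin{equation}\label{eq:R}
R(\sigma):=\frac{N^{n+|\sigma|}\,\Wg_N^{\rU}(\sigma)}{\Moeb(\sigma)}
\end{equation}
tends to $1$ as $N\to\infty$.

High moment arguments, such as the proof of strong asymptotic freeness in \cite{BC24}, need control of $R$ when $n$ grows with $N$. Collins and Matsumoto \cite[Theorem 3.2]{CM17} showed that $R\ge1$ for $N\ge n$, and that $R\le(1-6n^{7/2}/N^2)^{-1}$ for $N^2>6n^{7/2}$. They conjectured that the correct exponent is $3$ rather than $7/2$. Nissim \cite{Nis25} confirmed this by proving
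\begin{equation}\label{eq:Nissim}
R(\sigma)\le\frac1{1-Cn^3/N^2}\qquad\text{for } N^2>Cn^3,\quad C=6\sqrt8\times10^6 .
\end{equation}
His proof, the only earlier one we know of, expands $\Wg_N^{\rU}$ as a sum over paths and samples a shortest path by a Markov process. It then controls the longest cycle along this process through a Markov property at special stopping times, a coupon collector estimate and an induction over scales.

The purpose of this paper is to deduce \eqref{eq:Nissim} directly from the loop equation. That equation writes $R$ as an average of $R$ over the ways to cut a cycle in two, plus an error which comes from joining two cycles. Our observation is that the total weight of the error is at most $8n/N^2$ times the average amount by which the cut lowers $\sum_k\lambda_k^2$. This sum is at most $n^2$, so the weights of all the errors add up to at most $8n^3/N^2$.

The framework around this observation comes from earlier work. The loop equation is due to Samuel \cite{Sam80}, and we derive it as in \cite[Proposition 2.2]{CM17}. The weights in the average are the transition probabilities of Nissim's process. The closest precedent is \cite[Section 4.3]{Nis25}, where the loop equation is already written on partitions, divided by $\Moeb$, separated into cuts and joins, and estimated in a supremum norm. The norm used there has a geometric weight $\gamma^{|\sigma|}$ and leads to the logarithmic bound \eqref{eq:Nissimlog} below. Our induction is a form of the standard drift argument for Markov chains \cite{Fos53}, and all the Catalan identities we use are classical.

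Section \ref{sec:background} recalls the loop equation and Section \ref{sec:unitary} proves the main theorem. Sections \ref{sec:additional} and \ref{sec:orthogonal} treat the range $n=o(N)$ and the other two groups, and are not needed for the main theorem.

\subsection{Main Results and Discussion}

The following theorem contains \eqref{eq:Nissim}.

\begin{theorem}\label{thm:U}
Suppose $N^2>8n^3$. For every $\sigma\in S_n$, with cycle lengths $\lambda_1,\dots,\lambda_\ell$,
\[
|R(\sigma)-1|\le\frac{8n\sum_k\lambda_k^2}{N^2-8n^3}.
\]
In particular,
\[
\frac{N^{n+|\sigma|}\,\Wg_N^{\rU}(\sigma)}{\Moeb(\sigma)}\le\frac1{1-8n^3/N^2}.
\]
\end{theorem}

\begin{remark}\label{rem:cycle}
For an $n$-cycle one has $R=\prod_{k=1}^{n-1}(1-k^2/N^2)^{-1}$; see \cite[Section 3.2]{CM17}. Hence the exponent $3$ cannot be lowered. We make no such claim about the constant $8$.
\end{remark}

For $\rO(N)$ and $\rSp(N)\subset\rU(2N)$, the Weingarten function is defined on pairings. Both cases are governed by one rational function $\Wg^{\rO}_z$, evaluated at $z=N$ and $z=-2N$ respectively. The notation is recalled in Section \ref{sec:orthogonal}.

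\begin{theorem}\label{thm:O}
Let $z$ be real with $|z|\ge8n^{3/2}$. For every pairing $\pi$ of $\{1,\dots,2n\}$,
\[
\left|\frac{z^{n+|\pi|}\,\Wg_z^{\rO}(\pi)}{\Moeb(\pi)}-1\right|\le\frac{4n^{3/2}}{|z|-4n^{3/2}}.
\]
In particular, if $(G,d)$ is $(\rO,N)$ or $(\rSp,2N)$, and $d\ge8n^{3/2}$, then
\[
\frac{d^{\,n+|\pi|}\,|\Wg_N^{G}(\pi)|}{|\Moeb(\pi)|}\le\frac1{1-4n^{3/2}/d}.
\]
\end{theorem}

The corresponding upper bound in \cite{Nis25} is $(1-10^6n^{3/2}/N)^{-2}$ for $N\ge2\times10^6n^{3/2}$, and it follows from Theorem \ref{thm:O}.

For the unitary group beyond the range $n=o(N^{2/3})$, Nissim obtained
\begin{equation}\label{eq:Nissimlog}
\log R(\sigma)\le25\frac{n^{5/2}}{N^2}|\sigma|+\log|\sigma|+2
\qquad(n\le10^{-4}N^{4/5},\ |\sigma|\ge4),
\end{equation}
and asked for a result of this kind whenever $n=o(N)$ \cite[Section 1.2]{Nis25}. Our last theorem provides one.

\begin{theorem}\label{thm:log}
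Suppose $N>n$ and put $\rho:=4/(1-n^2/N^2)$. For every $\sigma\in S_n$, with cycle lengths $\lambda_1,\dots,\lambda_\ell$,
\begin{equation}\label{eq:product}
N^{n+|\sigma|}\,|\Wg_N^{\rU}(\sigma)|\le\prod_{k=1}^{\ell}\left(\Cat(\lambda_k-1)+\frac{\rho^{\lambda_k}}N\right).
\end{equation}
If $N\ge2n$, then
\begin{equation}\label{eq:log}
\log R(\sigma)\le7\frac{n^2}{N^2}|\sigma|+11 .
\end{equation}
\end{theorem}

By Remark \ref{rem:cycle}, the term $n^2|\sigma|/N^2$ has the right order for an $n$-cycle.

\section{Notation and Background}\label{sec:background}

\subsection{Partitions and Catalan Numbers}

Fix $n\ge1$. Let $\Pn$ be the finite set of all partitions of the integers $0,1,\dots,n$, including the empty partition $\varnothing$. For $f:\Pn\to\R$, put $\|f\|:=\max_{\Pn}|f|$. We treat partitions as multisets: $(a,\mu)$ is $\mu$ with a part $a$ added, $\mu\setminus b$ is $\mu$ with one part $b$ removed, and $\sum_{b\in\mu}$ counts parts with multiplicity. A sum over $i+j=a$ runs over ordered pairs of positive integers, so it is empty when $a=1$.

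Write $c_a:=\Cat(a-1)$ for $a\ge1$. The generating function
\begin{equation}\label{eq:gf}
c(x):=\sum_{a\ge1}c_ax^a=\frac{1-\sqrt{1-4x}}2\qquad(|x|<1/4)
\end{equation}
satisfies $c(x)^2=c(x)-x$ and $(xc'(x))^2=x^2/(1-4x)$. Comparing coefficients gives
\begin{equation}\label{eq:conv}
\sum_{i+j=a}c_ic_j=c_a,\qquad\sum_{i+j=a}ij\,c_ic_j=4^{a-2}\qquad(a\ge2).
\end{equation}
Also, since $c_{b+1}/c_b=(4b-2)/(b+1)\le4$,
\begin{equation}\label{eq:ratio}
c_{a+b}\le4^ac_b\qquad(a,b\ge1).
\end{equation}

\subsection{The Unitary Weingarten Function}

For $m\le N$, the class function $\Wg=\Wg_N^{\rU}$ on $S_m$ is characterized by the integration formula \cite{Col03,CS06}
\begin{equation}\label{eq:intU}
\int_{\rU(N)}\prod_{k=1}^mU_{i_kj_k}\overline{U_{i'_kj'_k}}\,dU
=\sum_{\alpha,\beta\in S_m}\delta_\alpha(\mathbf i,\mathbf i')\,\delta_\beta(\mathbf j,\mathbf j')\,\Wg(\alpha^{-1}\beta),
\end{equation}
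where $\delta_\alpha(\mathbf i,\mathbf i')$ is $1$ if $i_{\alpha(k)}=i'_k$ for all $k$, and $0$ otherwise. We regard $\Wg$ as a function of the cycle type, with $\Wg(\varnothing)=1$. For a partition $\lambda$ of $m$ with $\ell$ parts, set
\begin{equation}\label{eq:norm}
w(\lambda):=(-1)^{m-\ell}N^{2m-\ell}\,\Wg(\lambda),\qquad R(\lambda):=\frac{w(\lambda)}{\prod_{b\in\lambda}c_b}.
\end{equation}
This agrees with \eqref{eq:R}, and $w(\varnothing)=R(\varnothing)=1$.

\begin{lemma}[Loop equation \cite{Sam80,CM17}]
If $(a,\mu)$ is a partition of $m\le N$, then
\begin{equation}\label{eq:loop}
w(a,\mu)=\delta_{a,1}\,w(\mu)+\sum_{i+j=a}w(i,j,\mu)+\frac1{N^2}\sum_{b\in\mu}b\,w(a+b,\mu\setminus b).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\sigma\in S_m$ of type $(a,\mu)$ with $m$ in a cycle of length $a$. In \eqref{eq:intU} take $\mathbf i=\mathbf i'=(1,\dots,m-1,t)$, $j_k=k$ and $j'_k=\sigma(k)$, and sum over $1\le t\le N$. Since $\sum_tU_{tm}\overline{U_{t\sigma(m)}}=\delta_{a,1}$, we get
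\[
\delta_{a,1}\Wg(\mu)=N\,\Wg(\sigma)+\sum_{t<m}\Wg\bigl((t\ m)\sigma\bigr).
\]
If $t=\sigma^i(m)$ with $1\le i<a$, then $(t\ m)$ cuts the cycle of $m$ into cycles of lengths $i$ and $a-i$. If $t$ is one of the $b$ points of another cycle of length $b$, it joins the two cycles. Multiplying by $(-1)^{|\sigma|}N^{m+|\sigma|-1}$ gives \eqref{eq:loop}.
\end{proof}

\section{Unitary Group: Proof of Theorem \ref{thm:U}}\label{sec:unitary}

\subsection{Cuts and Joins}

Write each nonempty $\lambda\in\Pn$ as $(a,\mu)$, with $a$ its largest part. For $f:\Pn\to\R$ define
\[
Af(\lambda):=\delta_{a,1}f(\mu)+\sum_{i+j=a}\frac{c_ic_j}{c_a}f(i,j,\mu),\qquad
Jf(\lambda):=\sum_{b\in\mu}\frac{b\,c_{a+b}}{c_ac_b}f(a+b,\mu\setminus b).
\]
Both operators only involve partitions in $\Pn$. After division by $\prod_{b\in\lambda}c_b$, the loop equation becomes
\begin{equation}\label{eq:loopR}
R=AR+N^{-2}JR\qquad\text{on }\Pn\setminus\{\varnothing\}.
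\end{equation}
Now let
\[
Q(\lambda):=\sum_{b\in\lambda}b^2\le n^2.
\]
Deleting a part $1$ lowers $Q$ by $1$, and cutting $a$ into $i$ and $j$ lowers $Q$ by $2ij$. So, by the first identity in \eqref{eq:conv}, $Af(\lambda)$ is a convex combination of values of $f$ at partitions with strictly smaller $Q$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
For every $f:\Pn\to\R$ we have $|Jf|\le8n\|f\|\,(Q-AQ)$ on $\Pn\setminus\{\varnothing\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:ratio} and $\sum_{b\in\mu}b\le n$,
\[
|Jf(\lambda)|\le n\|f\|\,\frac{4^a}{c_a}.
\]
If $a\ge2$, the second identity in \eqref{eq:conv} gives
\[
(Q-AQ)(\lambda)=\sum_{i+j=a}\frac{c_ic_j}{c_a}\,2ij=\frac18\cdot\frac{4^a}{c_a}.
\]
If $a=1$, then $(Q-AQ)(\lambda)=1\ge\frac18\cdot\frac{4}{c_1}$.
\end{proof}

\subsection{Summing the Errors}

We state the induction for a general pair of functions, so that it can be used again in Section \ref{sec:orthogonal}.

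\begin{lemma}\label{lem:sum}
Let $f,V:\Pn\to\R$ satisfy $f(\varnothing)=1$ and $0\le V\le v$ for some constant $v<1$. If $|f-Af|\le\|f\|\,(V-AV)$ on $\Pn\setminus\{\varnothing\}$, then $|f-1|\le V/(1-v)$ on $\Pn$.
\end{lemma}

\begin{proof}
We show that $|f(\lambda)-1|\le\|f\|\,V(\lambda)$ by induction on $Q(\lambda)$. This is clear for $\lambda=\varnothing$. At any other $\lambda$, the operator $A$ averages over partitions already treated, so
\[
|f-1|\le|f-Af|+A|f-1|\le\|f\|\,(V-AV)+\|f\|\,AV=\|f\|\,V .
\]
Taking the maximum over the finite set $\Pn$ gives $\|f\|\le1+v\|f\|$. Hence $\|f\|\le1/(1-v)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:U}]
Put $V:=8nQ/N^2$ and $v:=8n^3/N^2<1$. By \eqref{eq:loopR} and Lemma \ref{lem:key},
\[
|R-AR|=N^{-2}|JR|\le\|R\|\,(V-AV).
\]
Lemma \ref{lem:sum} gives $|R-1|\le V/(1-v)=8nQ/(N^2-8n^3)$. Since $V\le v$, it follows that $R\le1/(1-v)$.
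\end{proof}

\section{Unitary Group: Additional Estimates}\label{sec:additional}

To prove Theorem \ref{thm:log}, we check that the right side of \eqref{eq:product} is a strict supersolution of the loop equation. Let $N>n$ and put $f_a:=c_a+\rho^a/N$.

\begin{lemma}\label{lem:super}
For every $(a,\mu)\in\Pn$,
\[
\delta_{a,1}+\sum_{i+j=a}f_if_j+\frac1{N^2}\sum_{b\in\mu}b\,\frac{f_{a+b}}{f_b}<f_a .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:gf} we have $2\sum_{i\ge1}c_i\rho^{-i}=1-n/N$. Expanding the products and using \eqref{eq:conv},
\[
\delta_{a,1}+\sum_{i+j=a}f_if_j
=c_a+\frac{2\rho^a}N\sum_{i<a}c_i\rho^{-i}+\frac{(a-1)\rho^a}{N^2}
\le f_a-\frac{(n-a+1)\rho^a}{N^2}.
\]
Since $\rho\ge4$, \eqref{eq:ratio} gives $f_{a+b}\le\rho^af_b$. The remaining term is therefore at most $(n-a)\rho^a/N^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Let $F(\lambda):=\prod_{b\in\lambda}f_b$ and $K:=\|w/F\|$. Since $w(\varnothing)=F(\varnothing)=1$, we have $K\ge1$. Insert $|w|\le KF$ in the right side of \eqref{eq:loop}. Lemma \ref{lem:super} then gives $|w(\lambda)|<KF(\lambda)$ for every nonempty $\lambda\in\Pn$. So the maximum defining $K$ is attained at $\varnothing$, and $K=1$. This is \eqref{eq:product}.

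For \eqref{eq:log} we use the elementary bound
\begin{equation}\label{eq:lower}
4^a/c_a\le8a^{3/2}\qquad(a\ge1).
\end{equation}
It is clear for $a=1$. For $a=k+1\ge2$ it follows from $\sqrt k\,4^{-k}\binom{2k}k\ge\frac12$. This last sequence equals $\frac12$ at $k=1$, and its consecutive ratios are $(2k+1)/(2\sqrt{k(k+1)})\ge1$.

Suppose $N\ge2n$ and put $s:=\rho/4$. Then $1\le s\le\frac43$ and $\log s\le s-1\le\frac{4n^2}{3N^2}$. By \eqref{eq:lower},
\[
\frac{f_a}{c_a}\le1+\frac{8a^{3/2}s^a}N\le s^{a-1}\exp\left(\frac{32a^{3/2}}{3N}\right).
\]
For $a\le n$ we have $a^{3/2}\le(a-1)\sqrt n+a$, and so
\[
\frac1N\sum_k\lambda_k^{3/2}\le\frac{\sqrt n}N|\sigma|+\frac nN
\le\frac12\left(\frac{n^2}{N^2}+\frac1n\right)|\sigma|+\frac12\le\frac{n^2|\sigma|}{2N^2}+1 .
\]
Together with \eqref{eq:product}, these bounds give $\log R(\sigma)\le\left(\frac43+\frac{16}3\right)\frac{n^2}{N^2}|\sigma|+\frac{32}3$, which implies \eqref{eq:log}.
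\end{proof}

\section{Orthogonal and Symplectic Groups: Proof of Theorem \ref{thm:O}}\label{sec:orthogonal}

\subsection{Pairings and the Loop Equation}

The union of two pairings $p,q$ of $\{1,\dots,2m\}$ is a collection of disjoint loops whose edges alternate between $p$ and $q$. The half-lengths of these loops form a partition of $m$, the \emph{coset type} of $(p,q)$. Let $\ell(p,q)$ be its number of parts, and let $\Wg_z^{\rO}(p,q)$ be the entries of the inverse of the matrix $(z^{\ell(p,q)})_{p,q}$.

We use the following standard facts; see \cite{CS06} and \cite[Sections 2.2 and 2.3]{Mat13}. The inverse exists for $|z|>2m-2$, and its entries are rational functions of $z$ which depend only on the coset type. For $N\ge2m$,
\begin{equation}\label{eq:intO}
\int_{\rO(N)}\prod_{k=1}^{2m}U_{i_kj_k}\,dU=\sum_{p,q}\Delta_p(\mathbf i)\,\Delta_q(\mathbf j)\,\Wg_N^{\rO}(p,q),
\end{equation}
where $\Delta_p(\mathbf i)$ is $1$ if $\mathbf i$ is constant on each pair of $p$, and $0$ otherwise. Finally,
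\begin{equation}\label{eq:dual}
\Wg_N^{\rSp}(p,q)=\pm\Wg_{-2N}^{\rO}(p,q).
\end{equation}

Let $e$ be the pairing with pairs $e_t=\{2t-1,2t\}$. For a single pairing $\pi$, put $\Wg_z^{\rO}(\pi):=\Wg_z^{\rO}(e,\pi)$, and likewise for $\rSp$. Define $|\pi|$ and $\Moeb(\pi)$ as for a permutation whose cycle type is the coset type of $(e,\pi)$. Let $R_z(\lambda)$ be given by \eqref{eq:norm}, with $z$ in place of $N$ and $\Wg=\Wg_z^{\rO}$.

\begin{lemma}[Loop equation, cf.\ {\cite[Section 4]{CM17}}]
Suppose $|z|\ge2n$. At every nonempty $\lambda\in\Pn$, with largest part $a$,
\begin{equation}\label{eq:loopO}
R_z=AR_z-\frac{a-1}z\,R_z+\frac2{z^2}\,JR_z .
\end{equation}
\end{lemma}

\begin{proof}
Both sides are rational in $z$, so we may assume that $z=N\ge2n$ is an integer. Let $\lambda=(a,\mu)$ be a partition of $m$. Choose $q$ so that $(e,q)$ has coset type $\lambda$, with $e_m$ on a loop of half-length $a$. In \eqref{eq:intO}, let $\mathbf j$ be constant on each pair of $q$, with different values on different pairs. Take $\mathbf i=(1,1,\dots,m-1,m-1,t,t)$ and sum over $1\le t\le N$. Orthonormality of the columns gives
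\[
\delta_{a,1}\Wg(\mu)=N\,\Wg(e,q)+\sum_{t<m}\bigl(\Wg(p_t,q)+\Wg(p_t',q)\bigr),
\]
where $p_t,p_t'$ are obtained from $e$ by pairing the four points of $e_t\cup e_m$ in the two other ways.

If $e_t$ and $e_m$ lie on different loops, both new pairings join these loops. If they lie on the same loop, deleting them leaves two paths, containing $i$ and $a-i$ pairs of $q$. One new pairing closes each path into its own loop, and the other makes a single loop again. As $e_t$ moves around the loop, $i$ runs through $1,\dots,a-1$. Therefore
\[
\delta_{a,1}\Wg(\mu)=(N+a-1)\Wg(a,\mu)+\sum_{i+j=a}\Wg(i,j,\mu)+2\sum_{b\in\mu}b\,\Wg(a+b,\mu\setminus b).
\]
Normalizing as in \eqref{eq:norm} gives \eqref{eq:loopO}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:O}}

To absorb the new term in \eqref{eq:loopO}, we need a function which a cut lowers by $a$ on average. The classical formula for the mean path length of a uniform binary tree supplies one; see \cite[Section 5.2]{FFK05} for this type of recurrence. Put
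\[
H(\lambda):=\sum_{b\in\lambda}\frac{4^{b-1}}{c_b}.
\]

\begin{lemma}\label{lem:H}
We have $H\le2n^{3/2}$ on $\Pn$, and $(H-AH)(\lambda)=a$ for every nonempty $\lambda\in\Pn$ with largest part $a$.
\end{lemma}

\begin{proof}
By \eqref{eq:lower}, $H(\lambda)\le2\sum_{b\in\lambda}b^{3/2}\le2n^{3/2}$. By \eqref{eq:gf},
\[
\frac x{1-4x}\,(1-2c(x))=xc'(x).
\]
The coefficient of $x^a$ reads $4^{a-1}-2\sum_{i+j=a}4^{i-1}c_j=ac_a$, and the left side is $c_a\,(H-AH)(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:O}]
Put $u:=n^{3/2}/|z|\le\frac18$ and
\[
V:=\frac H{|z|}+\frac{16nQ}{z^2},\qquad\text{so that}\qquad 0\le V\le2u+16u^2\le4u<1 .
\]
By \eqref{eq:loopO} and Lemmas \ref{lem:key} and \ref{lem:H}, we have $|R_z-AR_z|\le\|R_z\|\,(V-AV)$. Lemma \ref{lem:sum} gives $|R_z-1|\le4u/(1-4u)$, which is the first assertion. For the second, take $z=N$, or take $z=-2N$ and use \eqref{eq:dual}.
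\end{proof}

\end{document}
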